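\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{conj}{Conjecture}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tpw}{tpw}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Small Separators Do Not Imply\\ Bounded-Treewidth Product Structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture raised by Dvo\v{r}\'ak and Wood says that if a hereditary graph class has balanced separators of size $O(n^\beta)$, where $\beta<1$, then each $n$-vertex graph in the class is contained in $H\boxtimes K_{O(n^\beta)}$ for some graph $H$ of bounded treewidth. We disprove this conjecture for every $\beta\leq\frac12$. For $\beta=\frac12$, the exponent of planar graphs, we construct a class in which $H$ needs treewidth $\Omega(\log^*n)$. For $\beta<\frac12$ we determine the treewidth required in the worst case, including the leading constant: it is $(1+o(1))\log\log n/\log\frac{1-\beta}{1-2\beta}$. In this range we also determine, for every fixed bound on $\tw(H)$, the optimal size of the complete graph up to a polylogarithmic factor.
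\end{abstract}

\section{Introduction}

The aim of graph product structure theory is to place a given graph inside a strong product\footnote{The vertices of the \emph{strong product} $A\boxtimes B$ are the pairs in $V(A)\times V(B)$. Two distinct pairs are adjacent when, in each coordinate, their entries are equal or adjacent. We say that $G$ is \emph{contained} in $G'$ when $G'$ has a subgraph isomorphic to $G$.} whose factors are easier to handle. The most basic such product is $H\boxtimes K_m$, where $H$ has small treewidth. The prototype appears in \cite{DO95}: graphs of treewidth $k$ and maximum degree $\Delta$ are contained in the product of a tree and $K_{O(k\Delta)}$. Campbell et al.~\cite{Campbell} began a systematic study of these products. Their central parameter is the \emph{$c$-tree-partition-width} $\tpw_c(G)$, the least $m$ such that $G$ is contained in $H\boxtimes K_m$ for some $H$ with $\tw(H)\leq c$.

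A graph with $\tpw_c(G)\leq m$ has a balanced separator of size at most $(c+1)m$, and the classical separator theorems \cite{LT79,AST90} have been strengthened in this way. Illingworth, Scott and Wood~\cite{ISW} proved that $n$-vertex $K_t$-minor-free graphs satisfy $\tpw_{t-2}(G)=O_t(\sqrt n)$. Distel et al.~\cite{DistelEtAl} replaced $t-2$ by $4$, and by $2$ for planar graphs. Distel~\cite{Distel} then replaced $4$ by $3$. At the price of a polylogarithmic factor, $H$ can even be a fan~\cite{Fans}.

Is the excluded minor needed here, or are small separators enough? Dvo\v{r}\'ak and Wood~\cite{DW} considered an arbitrary hereditary class with balanced separators of size $O(n^\beta)$. They proved that $\tpw_c(G)=O(n^{\beta+\delta})$ for every $\delta>0$ and a suitable constant $c$, and that $\tpw_c(G)=O(n^\beta)$ for some $c=O(\log\log n)$. In both results even the treedepth of $H$ is bounded, and grids show that their bounds are best possible for treedepth. For treewidth they raised the following conjecture, and verified it for several classes.

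\begin{conj}[\cite{DW}]
Let $\beta\in(0,1)$. For every hereditary class with balanced separators of size $O(n^\beta)$ there is a constant $c$ such that the $n$-vertex graphs in the class satisfy $\tpw_c(G)=O(n^\beta)$.
\end{conj}

This paper shows that the conjecture is false for every $\beta\leq\frac12$.

\textbf{Square-Root Separators:}
We construct $n$-vertex graphs in which every $N$-vertex subgraph has treewidth at most $9\sqrt N$, and which are contained in $H\boxtimes K_{O(\sqrt n)}$ only if $\tw(H)=\Omega(\log^*n)$ (Theorem~\ref{Critical}). So the $O(\sqrt n)$ bounds above for planar and minor-free graphs cannot be deduced from the separator theorems alone, whatever constant is allowed for $\tw(H)$.

\textbf{Smaller Separators:}
For $\beta<\frac12$ we obtain matching upper and lower bounds. Put
\begin{equation}\label{Gamma}
\theta:=\frac{1-2\beta}{1-\beta}\qquad\text{and}\qquad
\gamma_c:=\frac{\beta}{1-(1-\beta)^2\,\theta^{c-1}}.
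\end{equation}
For each fixed $c\geq1$, separators of size $O(n^\beta)$ imply $\tpw_c(G)=O(n^{\gamma_c}\log^7n)$ (Theorem~\ref{Upper}), and one class attains $\Omega(n^{\gamma_c})$ for every $c$ (Theorem~\ref{Lower}). Since $\gamma_c>\beta$, the conjecture fails by a polynomial factor. To reach a complete graph of size $O(n^\beta)$, treewidth $(1+o(1))\log\log n/\log(1/\theta)$ is necessary and sufficient (Corollary~\ref{LogLog}).

The following informal calculation explains the role of $\frac12$. Join $k$ vertices, called hubs, by many more than $m$ random paths. If $H$ has bounded treewidth, then in $H\boxtimes K_m$ most hubs must lie in a bounded number of copies of $K_m$. To respect the separator bound, the paths need length about $k^{1/\beta-1}$. So $n=m^{1/\beta}$ vertices suffice to build gadgets of this kind with about $m(m/k)^{1/\beta-2}$ hubs in total. If $\beta<\frac12$, then small gadgets have too many hubs to fit in the copies of $K_m$ used by large gadgets, and each new scale raises $\tw(H)$. If $\beta=\frac12$, then every scale has only about $m$ hubs and uses up all the vertices. We overcome this by making unboundedly many scales share the same paths.

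\section{Preliminaries}

\subsection{Basic Definitions}

Logarithms have base $2$, and $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a value at most $1$. We write $\NN=\{1,2,\dots\}$ and $|G|=|V(G)|$. A \emph{balanced separator} of $G$ is a set of vertices whose deletion leaves components with at most $|G|/2$ vertices.

For $\beta\in(0,1)$ and $a\geq1$, let $\GG_{\beta,a}$ be the class of graphs in which every $N$-vertex subgraph has treewidth at most $aN^\beta$. A hereditary class has balanced separators of size $O(n^\beta)$ exactly when it lies in some $\GG_{\beta,a}$. Indeed, every graph $G$ has a balanced separator of size at most $\tw(G)+1$ \cite{RS86}. Conversely, separating recursively gives a tree-decomposition whose width is bounded by a geometric series. The next lemma goes back to Lipton and Tarjan~\cite{LT80}.

\begin{lem}\label{Fragment}
There is a constant $K_0=K_0(\beta,a)$ such that for all $G\in\GG_{\beta,a}$ and $r\geq1$, one can delete at most $K_0|G|/r^{1-\beta}$ vertices so that every component has at most $r$ vertices.
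\end{lem}

\begin{proof}
While some component $X$ has $|X|>r$, delete a balanced separator of $X$ of size at most $2a|X|^\beta$. For each $i\geq0$, the components treated with $2^ir<|X|\leq2^{i+1}r$ are pairwise disjoint. So they contribute at most $2a|G|(2^ir)^{\beta-1}$ vertices. Now sum over $i$.
\end{proof}

\subsection{Tree-Decompositions}

We use the following standard facts about a tree-decomposition $(U_y:y\in V(T))$ of $G$. The nodes whose bags meet a connected subgraph $F$ form a subtree $T_F$. For $yz\in E(T)$, the set $U_y\cap U_z$ separates the vertices appearing on the two sides of $yz$. Pairwise intersecting subtrees of $T$ have a common node (the Helly property). Deleting a vertex or an edge lowers the treewidth by at most $1$.

Our constructions start from a multigraph $G^*$, the \emph{skeleton}, in which each edge has a non-negative integer \emph{length}. The graph $G$ is obtained by subdividing each edge as many times as its length.

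\begin{obs}\label{Skeleton}
For every $N$-vertex subgraph $G'$ of $G$ there is a subgraph $A$ of $G^*$, with at most $N$ vertices and total edge length at most $N$, such that $\tw(G')\leq\max\{2,\tw(A)\}$.
\end{obs}

Indeed, let $A$ consist of the vertices of $G^*$ in $G'$ and the edges whose whole path is in $G'$. Then $G'$ arises from $A$ by subdividing edges and adding pendant or isolated paths.

\subsection{Partitions}

Following \cite{Campbell}, a \emph{$c$-tree-partition} of $G$ is a partition of $V(G)$ such that identifying each part to one vertex gives a graph of treewidth at most $c$. This graph is the \emph{quotient}, and the size of a largest part is the \emph{width}. The least width of a $c$-tree-partition equals $\tpw_c(G)$.

For the next two lemmas, fix a $c$-tree-partition of $G$ of width at most $m$. A tree-decomposition of the quotient gives a tree-decomposition $(U_y:y\in V(T))$ of $G$ in which each bag is a union of at most $c+1$ parts. Thus $|U_y|\leq(c+1)m$.

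\begin{lem}\label{Concentrate}
Let $X\subseteq V(G)$ and $d>0$. Suppose that any two disjoint subsets of $X$ of size at least $d$ are joined by more than $(c+1)m$ paths with pairwise disjoint interiors. Then some union of at most $c+1$ parts contains all but fewer than $3d$ vertices of $X$.
\end{lem}

\begin{proof}
By assumption, deleting at most $(c+1)m$ vertices cannot disconnect two remaining subsets of $X$ of size at least $d$. Suppose that $|X\setminus U_y|\geq3d$ for every node $y$. Then some component $C_y$ of $G-U_y$ has at least $d$ vertices of $X$. Otherwise the components could be split into two groups, each with at least $d$ vertices of $X$.

Direct each node $y$ towards $T_{C_y}$. Some edge $yz$ is directed both ways. Then $U_y\cap U_z$ avoids $C_y$ and $C_z$ and separates them, a contradiction.
\end{proof}

The second lemma is a form of the disjointedness condition of Campbell et al.~\cite{Campbell}, and the proof follows theirs.

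\begin{lem}\label{Spiders}
Let $V_1,\dots,V_r$ be distinct parts, where $r\geq1$, and let $G':=G-(V_1\cup\dots\cup V_r)$. Suppose that $G'$ has more than $(c+1)m$ pairwise disjoint connected subgraphs, each with a neighbour in every $V_i$. Then $r\leq c$. If these subgraphs all lie in one component of $G'$, then $r\leq c-1$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of these subgraphs, and let $T_i$ be the subtree of nodes whose bags contain $V_i$. For $F\in\mathcal F$, the subtree $T_F$ meets every $T_i$. If $T_i$ and $T_j$ were disjoint, then a bag on the path between them would meet every member of $\mathcal F$, which is impossible. So by the Helly property each $T_F$ meets $T_1\cap\dots\cap T_r$. The bag at such a node contains $V_1,\dots,V_r$ and a further part meeting $F$. Hence $r\leq c$.

Suppose that $r=c$ and that one component $Y$ of $G'$ contains every member of $\mathcal F$. Each bag of the subtree $T_Y\cap T_1\cap\dots\cap T_c$ consists of $V_1,\dots,V_c$ and exactly one further part. For an edge $yz$ of this subtree, $Y$ meets $U_y\cap U_z$, so the further part is the same at $y$ and $z$. Thus a single part meets every member of $\mathcal F$, contradicting $|\mathcal F|>m$.
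\end{proof}

\section{Thick Separators}

In this section and the next, fix $\beta\in(0,\frac12)$, put $\alpha:=1/\beta$, and define $\theta$ and $\gamma_c$ by \eqref{Gamma}. Note that $1-\theta=\beta/(1-\beta)=1/(\alpha-1)$. Implicit constants depend only on $\beta$ and $a$.

\begin{thm}\label{Upper}
For all $c\in\NN$ and $n\geq2$, every $n$-vertex graph $G\in\GG_{\beta,a}$ satisfies $\tpw_c(G)=O(n^{\gamma_c}\log^7n)$.
\end{thm}

The main tool is a separator that has few vertices near it, once a small exceptional set is deleted. Exceptional sets also occur in Dvo\v{r}\'ak's weighted separators~\cite{Dvorak}. Our proof uses the flow--cut duality of Leighton and Rao~\cite{LR} and routes an expander with low congestion, in the spirit of \cite{GM}. We need two known facts.

\begin{enumerate}
\item[(F1)] For every metric space on $N\geq2$ points and every $D>0$ there is a random partition into \emph{clusters} of diameter at most $D$, such that each closed ball of radius $\rho$ meets more than one cluster with probability at most $16\rho\log N/D$. (See \cite[Lemma~3.1]{MN}; the partition comes from \cite{CKR}.)
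\item[(F2)] For some $\eta>0$ and every $k\geq2$ there is a $k$-vertex graph with maximum degree at most $3$ and treewidth at least $\eta k$. (Take a cubic expander; see \cite{GM}.)
\end{enumerate}

\begin{lem}\label{Thick}
Let $G\in\GG_{\beta,a}$ be connected with $N$ vertices, let $1\leq s<N\leq n$, and let $h\in\NN$. Then there are disjoint sets $Z,S\subseteq V(G)$ with $|Z|=O((h\log n)^3(N/s)^{1-\theta})$ such that:
\begin{enumerate}
\item[\textup{(i)}] at most $s$ vertices are within distance $h$ of $S$ in $G-Z$;
\item[\textup{(ii)}] every component of $G-(Z\cup S)$ has at most $0.9N$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda:=100(h+1)\log n$. Let $k\geq2$ be an integer such that no pair $Z,S$ with $|Z|\leq k$ satisfies (i) and (ii). It suffices to show that $k=O(\Lambda^3(N/s)^{1-\theta})$.

A \emph{routing} consists of a set $C$ of more than $0.9N$ vertices and, for each $(u,v)\in C^2$, a $(u,v)$-path $P_{uv}$ in $G$ with at most $\Lambda N/s$ vertices. The \emph{load} of a vertex is the number of these paths containing it, divided by $N^2$.

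We claim that for each probability distribution $x$ on $V(G)$ there is a routing in which every path has $x$-weight at most $D:=\Lambda/k$. Put $y:=s/(kN)$ and $\ell_v:=\max\{x_v,y\}$. Give each edge $uv$ weight $\ell_u+\ell_v$, and apply (F1) to the shortest-path metric. Call $v$ \emph{exposed} if the ball of radius $2(h+1)\ell_v$ around $v$ meets more than one cluster. This has probability at most $0.32k\ell_v$. Let $Z$ and $Y$ be the sets of exposed vertices with $\ell_v>y$ and $\ell_v=y$ respectively. Their expected sizes are at most $0.32k$ and $0.32s$. So we can fix an outcome with $|Z|\leq k$ and $|Y|\leq s$.

Let $S$ be the set of ends of the edges of $G-Z$ that join different clusters. Suppose that $v$ is within distance $h$ of $S$ in $G-Z$. Then some connected subgraph $F$ of $G-Z$ with at most $h+1$ edges contains $v$ and meets two clusters. Every vertex of $F$ that maximises $\ell$ is exposed. Since $F$ avoids $Z$, this maximum equals $y$. So $v$ also attains it, and $v\in Y$. Hence (i) holds.

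Therefore (ii) fails, and some component $C$ of $G-(Z\cup S)$ has more than $0.9N$ vertices. It lies in one cluster. So any two distinct vertices of $C$ are joined by a path $P$ with $\sum_{v\in P}\ell_v\leq D$. As $|C|\geq2$, the one-vertex paths in $C$ satisfy the same inequality. These paths have $x$-weight at most $D$ and at most $D/y=\Lambda N/s$ vertices. This proves the claim.

By the minimax theorem there is a random routing in which every vertex has expected load at most $\Lambda/k$. Let $V'$ be the set of vertices that lie in $C$ with probability at least $\frac34$. Markov's inequality gives $|V'|\geq0.6N$. For $u,v\in V'$, let $Q_{uv}$ be the random path $P_{uv}$ conditioned on $u,v\in C$, an event of probability at least $\frac12$. If $u$ and $v$ are independent and uniform in $V'$, then each vertex lies on $Q_{uv}$ with probability at most $2\Lambda/(0.36k)\leq6\Lambda/k$.

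Let $\Gamma$ be the $k$-vertex graph from (F2). Map its vertices independently and uniformly to $V'$, and represent each edge by an independent sample of the corresponding $Q_{uv}$. Split $E(\Gamma)$ into four matchings. The paths of one matching are independent, and the expected number of them through a given vertex is at most $3\Lambda$. By the Chernoff bound, this number reaches $18\Lambda$ with probability at most $2^{-18\Lambda}<1/(4n)$. So in some outcome every vertex lies on at most $72\Lambda$ paths.

The union $G'$ of the paths has at most $2k\Lambda N/s$ vertices. In a tree-decomposition of $G'$, replace each vertex by the ends of those edges of $\Gamma$ whose paths contain it. This gives a tree-decomposition of $\Gamma$, apart from isolated vertices. Hence
\[
\eta k\leq144\Lambda(\tw(G')+1)\leq288a\Lambda\,(2k\Lambda N/s)^\beta .
\]
Since $(1+\beta)/(1-\beta)<3$, the required bound on $k$ follows.
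\end{proof}

\begin{proof}[Proof of Theorem~\ref{Upper}]
Put $s:=n^{\gamma_c}$ and $N_i:=s^{1/\gamma_i}$. Then $s\leq N_1\leq\dots\leq N_c=n$, and
\[
N_1=s^{2-\beta},\qquad N_{i+1}=s^{2-\theta}N_i^{\theta}.
\]
Let $h:=\lceil\log_{10/9}n\rceil+1$ and $w:=Ks\log^7n$ for a sufficiently large constant $K$. We prove the following by induction on $i\leq c$.

\smallskip\noindent\emph{If $G\in\GG_{\beta,a}$, $|G|\leq N_i$ and $R\subseteq V(G)$, then $G$ has an $i$-tree-partition in which one (possibly empty) part is $R\cup Z$ with $|Z|\leq w$, and every other part has size at most $w+hs$.}\smallskip

For $i=1$, Lemma~\ref{Fragment} gives a set $Z$ of size at most $K_0s$ such that the components of $G-(R\cup Z)$ have at most $s$ vertices. Take these components as the other parts. (This case is known; see \cite{DW}.)

Now let $|G|\leq N_{i+1}$. We build a rooted forest of connected induced subgraphs $X$ of $G-R$, each with a set $R_X\subseteq V(X)$. The roots are the components of $G-R$, with $R_X=\emptyset$. If $|X|\leq N_i$, then $X$ is \emph{small} and has no children. Otherwise let $Z_X,S_X$ be given by Lemma~\ref{Thick} for $X$, and put $V_X:=(R_X\setminus Z_X)\cup S_X$. The children of $X$ are the components $X'$ of $X-(Z_X\cup V_X)$, and $R_{X'}$ is the set of vertices of $X'$ with a neighbour in $V_X$.

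The forest has at most $h$ levels. By induction on the level, each vertex of $R_X$ is within distance $j$ of $S_{X^*}$ in $X^*-Z_{X^*}$, for some $j\geq1$ and the ancestor $X^*$ that is $j$ levels above $X$. So $|R_X|\leq hs$ and $|V_X|\leq hs$.

Let $Z$ be the union of the sets $Z_X$. If $X$ is not small, then $|Z_X|=O(\log^6n)\,|X|\,N_i^{-\theta}s^{\theta-1}$. The subgraphs on one level are disjoint, so
\[
|Z|=O(\log^7n)\,N_{i+1}N_i^{-\theta}s^{\theta-1}=O(s\log^7n).
\]
Thus $|Z|\leq w$.

Apply induction to each small $X$ with the set $R_X$. Together with the sets $V_X$, this partitions $G-(R\cup Z)$ into parts of size at most $w+hs$. In this graph, every edge leaving a non-root subgraph $X$ joins $R_X$ to the part of the parent of $X$. So the quotient is a forest with graphs of treewidth at most $i$ attached by at most one edge each. It has treewidth at most $i$. Adding the part $R\cup Z$ completes the induction. The theorem is the case $i=c$ and $R=\emptyset$.
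\end{proof}

\section{Lower Bounds}

We now show that the exponent in Theorem~\ref{Upper} is best possible.

\begin{thm}\label{Lower}
For all $c,n\in\NN$, some $n$-vertex graph $G\in\GG_{\beta,4}$ has $\tpw_c(G)=\Omega(n^{\gamma_c}/c^{4\alpha+3})$.
\end{thm}

The following routine lemma supplies the random paths, here and in the next section.

\begin{lem}\label{Random}
Let a set $X$ of size $k$ be split into classes $X_1,\dots,X_B$ of equal size. Let $\eps\in(0,1)$, and let $q$ be a multiple of $B^2$ with $\eps^2q\geq16k$. Then there is a list of $q$ pairs, with $q/B^2$ pairs in each $X_i\times X_j$, such that for all disjoint $S,S'\subseteq X$ of size at least $\eps k$, at least $\eps^2q/2$ of the pairs lie in $S\times S'$.
\end{lem}

\begin{proof}
Choose each pair independently and uniformly from its set $X_i\times X_j$. The expected number in $S\times S'$ is $q|S||S'|/k^2\geq\eps^2q$. By the Chernoff bound, a given $(S,S')$ fails with probability at most $e^{-\eps^2q/8}\leq e^{-2k}$. There are at most $3^k$ choices of $(S,S')$.
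\end{proof}

Fix $c,m\in\NN$. Put $\eps:=1/(12c)$ and $Q:=16/\eps^2$, and let $p$ be the least power of $4$ with $p\geq100c^3m$. For $1\leq i\leq c$, put $e_i:=(1-\beta)\theta^{i-1}$, and let $k_i$ be the least power of $2$ with $k_i\geq p^{1-e_i}$. Then $2\leq k_1\leq\dots\leq k_c\leq p$ and $p^\beta\leq k_1\leq\sqrt p$. We define a skeleton $G^*$, and hence a graph $G$.

\textbf{Gadgets:}
The \emph{gadgets} form a rooted tree, with the root at level $c$ and the leaves at level $1$. A gadget $X$ at level $i$ carries a dyadic interval $I_X\subseteq\{0,\dots,k_c-1\}$ of size $k_i$. If $X$ is at level $i+1$, then for each dyadic subinterval of $I_X$ of size $k_i$ it has $p/k_{i+1}$ children carrying that subinterval. The \emph{hubs} of $X$ are new vertices $(X,z)$ for $z\in I_X$. So the children of a non-leaf gadget have $p$ hubs in total.

For each gadget at level $i$, apply Lemma~\ref{Random} to its hubs with $B=1$ and $q=Qp$. Each listed pair of distinct hubs becomes a \emph{gadget edge} of length $\lceil(ck_i)^{\alpha-1}\rceil$.

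\textbf{Pods:}
Take the multigraph given by Lemma~\ref{Random} with $k=k_1$, $B=1$ and $q=Qk_1$. Discard loops, and subdivide each edge $\lceil k_1^{\alpha-1}\rceil$ times. Call the resulting graph a \emph{pod}.

A \emph{chain} is a sequence of hubs $(X_1,z),\dots,(X_c,z)$, where $X_1,\dots,X_c$ is the path from a leaf gadget to the root. For each chain, add $p/k_1^2$ new pods to $G^*$, with edges of length $0$. Join every vertex of these pods to every hub of the chain by a \emph{leg} of length $\lceil c^\alpha\rceil$.

\begin{lem}\label{LowerClass}
$G\in\GG_{\beta,4}$ and $|G|=O(c^{4\alpha+3}m^{1/\gamma_c})$.
\end{lem}

\begin{proof}
Let $A$ be given by Observation~\ref{Skeleton} for an $N$-vertex subgraph, and put $t:=N^\beta$. At most $t$ edges of $A$ have length greater than $t^{\alpha-1}$. Delete them to obtain $A'$. It suffices to show that $\tw(A')\leq3t$.

The intersection of $A'$ with a pod has treewidth at most $2t$. Indeed, either the pod has at most $t$ branch vertices, or at most $N/k_1^{\alpha-1}\leq t$ of its subdivided edges lie wholly in $A'$. If $t<c$, then $A'$ has no legs and no gadget edges, and we are done.

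Otherwise let $b$ be the largest power of $2$ with $cb\leq t$. Gadget edges remain only at levels with $k_i\leq b$. For each dyadic interval $I$ of size $b$, take a copy of the tree of gadgets. Let the bag at $X$ consist of the hubs $(X',z)$ where $z\in I$ and $X'$ is $X$ or an ancestor of $X$. These bags have size at most $cb\leq t$. Joining the trees gives a tree-decomposition in which every chain and every remaining gadget edge lies in a bag. Attach a tree-decomposition of each pod's intersection with $A'$, with its chain added to every bag. This gives $\tw(A')\leq2t+c\leq3t$.

The number of gadgets at level $i$ is
\[
g_i=\prod_{j=i}^{c-1}\frac p{k_j}\leq p^{e_i+\dots+e_{c-1}}=p^{(\alpha-1)(e_i-e_c)}.
\]
Hence $g_i\,p\,k_i^{\alpha-1}=O(p^{1+(\alpha-1)(1-e_c)})=O(p^{1/\gamma_c})$. Level $i$ contributes $O(c^{\alpha+1}g_i\,p\,k_i^{\alpha-1})$ vertices. There are $g_1p/k_1$ pods, each contributing $O(c^{\alpha+3}k_1^\alpha)$ vertices with its legs. So $|G|=O(c^{\alpha+3}p^{1/\gamma_c})$. Finally, $p\leq400c^3m$ and $1/\gamma_c\leq\alpha$.
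\end{proof}

\begin{lem}\label{LowerWidth}
$\tpw_c(G)>m$.
\end{lem}

\begin{proof}
Suppose that $G$ has a $c$-tree-partition of width at most $m$. Since $\eps^2Qp/2=8p>(c+1)m$, Lemma~\ref{Concentrate} applies to the hubs of each gadget $X$. It gives a union $U_X$ of at most $c+1$ parts that contains all but a $3\eps$ fraction of these hubs.

Choose a pod uniformly at random. Let $v_1,\dots,v_c$ be its chain, with gadgets $X_1,\dots,X_c$, and put $U:=U_{X_1}\cup\dots\cup U_{X_c}$. Consider three kinds of bad event.
\begin{itemize}
\item $v_i\notin U_{X_i}$. Given $X_i$, the hub $v_i$ is uniform in $X_i$. So this has probability at most $3\eps$.
\item $v_i\in U_{X_j}$ with $i<j$. Given $X_j$, the hub $v_i$ is uniform among at least $p$ hubs. So this has probability at most $(c+1)m/p$.
\item The pod has more than $\eps k_1$ vertices in $U$. The gadget $X_1$ determines $U$ and has $p/k_1$ disjoint pods. So this has probability at most $c(c+1)m/(\eps p)$.
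\end{itemize}
The total probability is at most $\frac14+25c^3m/p<1$. Fix a pod for which no bad event occurs, and let $V_i$ be the part containing $v_i$. The parts $V_1,\dots,V_c$ are distinct and lie in $U$.

Deleting $U$ destroys at most $\eps k_1$ branch vertices of the pod, and meets the interiors of at most $\eps k_1$ of its subdivided edges. Any two disjoint sets of at least $\eps k_1$ branch vertices are joined by at least $8k_1$ subdivided edges. So if they survive, they are still joined. It follows that some remaining component $Y$ of the pod has at least $\eps k_1$ branch vertices, and that the others together have fewer than $\eps k_1$. Thus $Y$ has more than $\frac23k_1$ branch vertices, and so at least $\frac13k_1$ whole subdivided edges. Hence $|Y|\geq k_1^\alpha/3\geq p/3>(2c+1)m$.

Each vertex of $Y$, with the interiors of its $c$ legs, forms a connected subgraph with a neighbour in every $V_i$. These subgraphs are disjoint, and at most $cm$ of them meet $V_1\cup\dots\cup V_c$. More than $(c+1)m$ remain, all in one component of $G-(V_1\cup\dots\cup V_c)$. This contradicts Lemma~\ref{Spiders}.
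\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $K\geq1$ be the implicit constant in Lemma~\ref{LowerClass}, and take $m:=\lfloor(n/(Kc^{4\alpha+3}))^{\gamma_c}\rfloor$. If $m\geq1$, add isolated vertices to $G$ until it has $n$ vertices. If $m=0$, let $G$ be edgeless. In both cases $\tpw_c(G)\geq m+1$, which gives the result since $\gamma_c\leq1$.
\end{proof}

\begin{cor}\label{LogLog}
Fix $\beta\in(0,\frac12)$, $a\geq4$ and a sufficiently large constant $C$. The least $c$ such that every $n$-vertex graph in $\GG_{\beta,a}$ has $\tpw_c(G)\leq Cn^\beta$ is
\[
(1+o(1))\,\frac{\log\log n}{\log(1/\theta)}.
\]
The lower bound holds for every constant $C$.
\end{cor}

\begin{proof}
Fix $\delta>0$. If $c\leq(1-\delta)\log\log n/\log(1/\theta)$, then $\gamma_c-\beta=\Omega((\log n)^{\delta-1})$. So $n^{\gamma_c-\beta}/c^{4\alpha+3}\to\infty$, and Theorem~\ref{Lower} gives the lower bound.

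For the upper bound we first shrink the components as in \cite{DW}. Put $\kappa_0:=1$ and $\kappa_{i+1}:=(2\kappa_i)^{1/(1-\beta)}$. By Lemma~\ref{Fragment}, from a component with at most $n/\kappa_i$ vertices we can delete at most $2K_0n^\beta$ vertices to leave components with at most $n/\kappa_{i+1}$ vertices. Make each deleted set a part. Each round adds at most $1$ to the treewidth of the quotient. After $O(\log\log\log n)$ rounds, every component has at most $n/\log^{7\alpha}n$ vertices.

Apply Theorem~\ref{Upper} to these components with $c:=\lceil\log\log n/\log(1/\theta)\rceil+1$. Then $\gamma_c=\beta+O(1/\log n)$, so the parts have size $O(n^\beta)$.
\end{proof}

\section{Square-Root Separators}

This section treats $\beta=\frac12$, where the previous construction gives no counterexample.

\begin{thm}\label{Critical}
There is an absolute constant $K$ such that for all $c,C,n\in\NN$ with $\log^*n\geq3c+\log^*C+K$, some $n$-vertex graph $G\in\GG_{1/2,\,9}$ has $\tpw_c(G)>C\sqrt n$.
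\end{thm}

We lay gadgets of $J$ different scales over one family of long paths. The difficulty is that hubs of small gadgets are shortcuts for the paths of large gadgets. We must prevent these shortcuts from creating small subgraphs of large treewidth.

Define absolute constants by
\[
B_j:=2^j,\qquad F_1:=2,\quad F_{j+1}:=B_j^2F_j,\qquad R_1:=1,\quad R_{j+1}:=B_jF_{j+1}R_j .
\]
Then $B_jF_{j+1}=2^{(j+1)^2}$, so $R_j\leq2^{j^3}$. The construction has parameters $J,L,W,k\in\NN$ and $\eps\in(0,1)$, where $\eps^2W\geq32$ and $k$ is a multiple of $3LJ^2R_{J+1}$. Put
\[
M:=Wk,\qquad k_j:=k/R_j,\qquad b_j:=k_j/B_j=F_{j+1}k_{j+1}.
\]
Again we define a skeleton $G^*$, and hence a graph $G$.

\textbf{Wires and Boxes:}
Start with $M/2$ disjoint horizontal paths, called \emph{wires}, each with $2k$ vertices, arranged in a rectangular array. The whole array is the unique \emph{$1$-box}. In general, a $j$-box is a rectangle consisting of $M/F_j$ wires and $F_jk_j$ consecutive positions.

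For $j\leq J$, divide each $j$-box evenly into $B_j^2$ \emph{rows} and $F_j$ \emph{columns}. This gives $F_{j+1}$ \emph{cells}, each with $M/F_{j+1}$ wires and $k_j$ positions. Divide each cell into $B_j$ rectangles side by side, each with $b_j$ positions. These are the $(j+1)$-boxes. So the $j$-boxes tile the array in a regular grid, and there are $R_j$ of them.

\textbf{Towers:}
A \emph{tower} consists of $J$ \emph{hubs}, one for each \emph{level} $1,\dots,J$, and $L$ \emph{connectors}. Each connector is joined to each hub of its tower by a \emph{leg}. Place $k_{J+1}$ new towers in each $(J+1)$-box. There are $k$ towers in all, and each $j$-box contains $k_j$ of them. The \emph{hubs of a $j$-box} are the level-$j$ hubs of its towers.

\textbf{Spokes:}
Consider a $j$-box with $j\leq J$. Index its rows by the pairs $(p,q)\in\{1,\dots,B_j\}^2$, and colour the cells of row $(p,q)$ alternately $p,q,p,q,\dots$. Give each hub of the box the colour of the cell containing its tower. Each colour is then given to exactly $b_j$ hubs.

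Apply Lemma~\ref{Random} to these colour classes to obtain $M/2$ pairs. In row $(p,q)$ there are $M/(2B_j^2)$ ways to choose a wire and an odd-numbered column. Match these choices with the listed pairs $(u,v)$ of colours $(p,q)$. For each choice, join $u$ by a \emph{spoke} to the first vertex of the wire in that column, and join $v$ by a spoke to the first vertex of the wire in the next column. These spokes have \emph{level} $j$.

So each level-$j$ spoke joins a hub to the first position of a cell of the same colour. The two spokes of a pair, with the piece of wire between them, form a $(u,v)$-path when $u\neq v$. These paths have disjoint interiors. Therefore:
\begin{equation}\label{Bridges}
\parbox{0.85\textwidth}{any two disjoint sets of at least $\eps k_j$ hubs of a $j$-box are joined by at least $\eps^2M/4$ paths with pairwise disjoint interiors.}
\end{equation}

\textbf{Lengths:}
Legs have length $J$. Level-$j$ spokes have length $b_j$, which is at least $F_{J+1}\geq J$. If the ends of a wire edge lie in different $j$-boxes for some $j\leq J$, then its length is $k_j$ for the least such $j$. All other wire edges have length $0$. Thus, for $j\leq J$, every wire edge between two $j$-boxes has length at least $k_j$.

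\begin{lem}\label{Size}
$|G|\leq4Wk^2$.
\end{lem}

\begin{proof}
The array has $Mk$ vertices. Subdividing wire edges adds at most $\sum_j\frac M2\cdot\frac{2k}{F_jk_j}\cdot k_j\leq Mk$ vertices. Each $j$-box has $M$ spokes of level $j$, so spokes add $\sum_jR_jMb_j=Mk\sum_j2^{-j}\leq Mk$ vertices. Towers and legs add $k(J+L+LJ^2)\leq k^2\leq Mk$ vertices.
\end{proof}

A \emph{$j$-strip} is a union of horizontally consecutive $j$-boxes. For a $j$-strip $Y$, let $G^*_j[Y]$ be the subgraph of $G^*$ induced by the wire vertices and towers in $Y$, with all spokes of level less than $j$ removed.

\begin{lem}\label{Strip}
If a $j$-strip $Y$ contains $z$ towers, where $j\leq J+1$, then $\tw(G^*_j[Y])\leq2z+J$.
\end{lem}

\begin{proof}
We use downward induction on $j$. For $j=J+1$ there are no spokes, so each component is a path or a copy of $K_{J,L}$. For $j\leq J$, delete the $z$ hubs of level $j$. No edges remain between the $B_j^2$ rows of $Y$. Each row is a $(j+1)$-strip with $z/B_j^2\leq z/4$ towers. So the treewidth is at most $z+z/2+J$.
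\end{proof}

The next lemma is the main step. Its constant does not depend on any of the parameters.

\begin{lem}\label{Hereditary}
$G\in\GG_{1/2,\,9}$.
\end{lem}

\begin{proof}
Let $A$ be given by Observation~\ref{Skeleton} for an $N$-vertex subgraph, and put $t:=\sqrt N$. At most $t$ edges of $A$ have length at least $t$. Delete them to obtain $A'$. It suffices to show that $\tw(A')\leq8t$.

If $t\leq J$, then $A'$ has no legs or spokes and is a forest. So assume that $t>J$. If $b_J\geq t$, then $A'$ has no spokes and $\tw(A')\leq J$. Otherwise let $j$ be least with $b_j<t$. Then $A'$ has no spokes of level less than $j$.

\textbf{Case 1.} $k_j\leq t$:
Put $s:=\lceil t/k_j\rceil$. Number the vertical boundaries between $j$-boxes from left to right. At most $N/k_j$ edges of $A'$ cross these boundaries. So for some residue class modulo $s$, at most $N/(sk_j)\leq t$ edges cross the boundaries in that class. Delete these edges. Each remaining component lies in $G^*_j[Y]$ for a $j$-strip $Y$ with at most $sk_j\leq2t$ towers. By Lemma~\ref{Strip}, $\tw(A')\leq t+4t+J\leq6t$.

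\textbf{Case 2.} $b_j<t<k_j$:
Now no edge of $A'$ joins two $j$-boxes. So we may assume that $A'\subseteq G^*_j[X]$ for one $j$-box $X$. Cells, rows and colours below are those of $X$. The \emph{offset} of a wire vertex is its position in its cell, from $1$ to $k_j$.

Put $u:=\lceil t/b_j\rceil$, so that $u\leq B_j$ and $t\leq ub_j\leq2t$. The \emph{margin} of a cell is the union of the last $u$ of its $(j+1)$-boxes. There are $ub_j$ offsets in the margin. Choose one of them, $d$, that is taken by at most $N/(ub_j)\leq t$ vertices of $A'$. Delete the following three sets from $A'$.
\begin{itemize}
\item The wire vertices of offset $d$. There are at most $t$.
\item The level-$j$ hubs of towers in margins. There are at most $k_ju/B_j=ub_j\leq2t$.
\item For $j<i\leq J$, the hubs of the $i$-boxes in $X$ that contain offset $d$. Each of the $F_j$ columns has $F_i/F_j$ such boxes. So there are at most $\sum_{i>j}F_ik_i=\sum_{i>j}b_{i-1}\leq2b_j\leq2t$ such hubs.
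\end{itemize}
Let $A''$ be the remaining graph. Then $\tw(A')\leq\tw(A'')+5t$.

Call a wire vertex \emph{late} if its offset exceeds $d$. Call a tower \emph{late} if all offsets in its $(J+1)$-box exceed $d$. We label each wire vertex and each tower in row $(p,q)$ as follows. If it is not late, its label is the colour of its cell. If it is late, its label is the next colour in the alternating sequence $p,q,p,q,\dots$, continued past the last cell if necessary. The vertices of a tower inherit its label.

We check that the ends of every edge of $A''$ have the same label.
\begin{itemize}
\item A leg lies within one tower.
\item A wire edge inside a cell has both ends on the same side of offset $d$. A wire edge between two cells joins a late vertex to a vertex of offset $1$ in the next cell.
\item Consider a spoke of level $i>j$. Its hub was not deleted, so its $i$-box lies in one cell, wholly on one side of offset $d$. This box contains both the tower and the other end of the spoke.
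\item Consider a spoke of level $j$. Its tower is not in a margin and its other end has offset $1$, so neither is late. Their cells have the same colour by construction.
\end{itemize}
So each component of $A''$ has a single label. The label of a level-$j$ hub in $A''$ is its colour. Hence each component contains at most $b_j$ hubs of level $j$.

Once these hubs are deleted, no edges join different rows. Each row is a $(j+1)$-strip with $k_j/B_j^2\leq b_j/2$ towers. By Lemma~\ref{Strip}, $\tw(A'')\leq b_j+b_j+J\leq3t$. Thus $\tw(A')\leq8t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Critical}]
Put $r:=c+1$, $\eps:=1/(8r)$ and $W:=(1100r^3C)^2$. Define $J_1:=1$ and $J_{i+1}:=J_i+WR_{J_i}$, and put
\[
J:=J_r,\qquad L:=2W(rR_J)^r,\qquad k_0:=3LJ^2R_{J+1}.
\]
Let $x_1:=W$ and $x_{i+1}:=2^{2^{x_i}}$. Since $R_j\leq2^{j^3}$, induction gives $J_i\leq x_i$, and so $4Wk_0^2\leq2^{O(x_r^4)}$. Hence
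\[
\log^*(4Wk_0^2)\leq2r+\log^*W+O(1)\leq3c+\log^*C+O(1).
\]
For a suitable $K$, the hypothesis therefore gives $n\geq4Wk_0^2$. Let $k$ be the largest multiple of $k_0$ with $4Wk^2\leq n$, so that $n\leq16Wk^2$. Construct $G$ with these parameters, and add isolated vertices until it has $n$ vertices. This is possible by Lemma~\ref{Size}, and $G\in\GG_{1/2,\,9}$ by Lemma~\ref{Hereditary}.

Suppose that $G$ has a $c$-tree-partition of width $m\leq C\sqrt n$. Then
\begin{equation}\label{Small}
rm\leq4rC\sqrt W\,k=\frac{M}{275r^2}<\frac{\eps^2M}4 .
\end{equation}
By \eqref{Bridges} and Lemma~\ref{Concentrate}, for each $j$-box at most $r$ parts contain all but $3\eps k_j$ of its hubs. Let $U_j$ be the union of these parts over all $j$-boxes. Then $U_j$ is a union of at most $rR_j$ parts, and it contains all but at most $3\eps k$ hubs of level $j$. By \eqref{Small},
\begin{equation}\label{Capacity}
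|U_1\cup\dots\cup U_j|\leq2rmR_j\leq\eps k\cdot WR_j .
\end{equation}

We choose levels $j_1<\dots<j_r$ with $j_i\leq J_i$, starting from $j_1:=1$. Given $j_i$ with $i<r$, consider the next $WR_{j_i}$ levels. By \eqref{Capacity}, one of them has at most $\eps k$ hubs in $U_1\cup\dots\cup U_{j_i}$. Let $j_{i+1}$ be this level.

Call a tower \emph{good} if, for each $i$, its hub of level $j_i$ lies in $U_{j_i}\setminus(U_{j_1}\cup\dots\cup U_{j_{i-1}})$. At most $4r\eps k=k/2$ towers are not good. In a good tower, the hubs of levels $j_1,\dots,j_r$ lie in $r$ distinct parts, and there are at most $(rR_J)^r$ possibilities for this sequence of parts. So some sequence $V_1,\dots,V_r$ is shared by at least $k/(2(rR_J)^r)$ good towers. By the choice of $L$, these towers have at least $M$ connectors in total.

Each of these connectors, with the interiors of its legs, forms a connected subgraph with a neighbour in every $V_i$. These subgraphs are disjoint, so at most $rm$ of them meet $V_1\cup\dots\cup V_r$. By \eqref{Small}, more than $rm=(c+1)m$ remain. Lemma~\ref{Spiders} gives $r\leq c$, a contradiction.
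\end{proof}

Two problems remain. First, our constructions do not settle the conjecture for $\beta>\frac12$. There the number of hubs in the calculation from the introduction decreases geometrically from one scale to the next, so sharing paths between scales no longer helps. Second, we have not determined the treewidth needed for $\beta=\frac12$. Is $O(\log^*n)$ always enough?

\end{document}
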